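\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mS}{\mathbb{S}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EM}{Eudave-Mu\~noz}
\newcommand{\step}[1]{\medskip\noindent{\bf (#1)}\ }

\begin{document}

\title[Spanning pants in hyperbolic link exteriors]
{Spanning pants with large boundary slopes in hyperbolic link exteriors:
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10; Secondary 57K30}
\keywords{Hyperbolic link, spanning pants, nonintegral slope,
\EM\ knot, wave.}

\begin{abstract}
Valdez-S\'anchez has classified the hyperbolic 3-component links in
$\mS^3$ whose exteriors contain a spanning pants with nonmeridional,
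nonintegral boundary slopes: all of them come from \EM\ knots. We give
a short proof of this theorem.

The main step is to show that the three boundary slopes cannot all be
primitive in the exterior of the pants. The original proof classifies
triples of primitive circles and then analyzes presentations of the
trivial group. We replace both parts by an argument about a planar
graph with four vertices, combined with the wave theorem of Homma,
Ochiai and Takahashi.
\end{abstract}

\maketitle

\section{Introduction}

Let $L=K_1\sqcup K_2\sqcup K_3$ be a link in $\mS^3$ with exterior
$X_L$. A {\it spanning pants} is a three-holed sphere $P$, properly
embedded in $X_L$, with one boundary circle on each torus
$\partial N(K_i)$. If these circles have slopes $r_i=a_i/p_i$, then $P$
has {\it type} $X_0(p_1,p_2,p_3)$. A slope $a/p$ is {\it large} if
$p\geq2$. A surface is {\it essential} if it is incompressible and not
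boundary parallel. The pair $(L,P)$ is {\it minimal} if no proper
subset of $\partial P$ bounds a planar surface in $X_L$.

\EM\ and Ozawa \cite{EO} described the nonhyperbolic links that have a
spanning pants with large slopes. They conjectured that a hyperbolic
link exterior never contains an essential planar surface with large
slopes. Valdez-S\'anchez \cite{VS} disproved this and found all the
counterexamples that are spanning pants.

These come from the hyperbolic knots constructed by \EM\ \cite{EM97}.
Such a knot $K$ has a slope $r=a/2$ for which the surgered manifold
$X_K(r)$ is a union of two Seifert spaces over the disk, each with two
singular fibers. The indices of the singular fibers of either piece
form an {\it \EM\ pair} of integers; see
\cite[Proposition 5.4]{EM02} for the list. The family $\cL$ of
\cite{VS} consists of the pairs $(L,P)$, with $P$ a spanning pants with
large slopes, for which the components can be labeled so that:
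\begin{enumerate}
\item[(L1)] $K_1$ is a hyperbolic \EM\ knot and $r_1$ is its
half-integral toroidal slope;
\item[(L2)] $X_{K_1}$ is cut into two genus two handlebodies by an
incompressible twice punctured torus $T$ of slope $r_1$, which caps off
to an incompressible torus $\widehat T\subset X_{K_1}(r_1)$;
\item[(L3)] one of these handlebodies is $N(P)\cup N(K_2)\cup N(K_3)$.
\end{enumerate}
Every hyperbolic \EM\ knot gives rise to such pairs
(Lemma~\ref{exist}). The torus $T$ is in fact unique up to isotopy
\cite[Proposition 6.2]{VS}. We do not need this, because our proof
applies to any $T$ satisfying (L2).

\begin{thm}[{\cite[Theorem 1.1]{VS}}]\label{main}
Let $L\subset\mS^3$ be a 3-component link and $P\subset X_L$ a spanning
pants with large boundary slopes. Then $P$ is essential, and $L$ is
hyperbolic if and only if $(L,P)\in\cL$. In that case $(L,P)$ is
minimal.

For integers $p_1,p_2,p_3\geq2$, a spanning pants of type
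$X_0(p_1,p_2,p_3)$ occurs in some hyperbolic link exterior if and only
if one of the three integers is $2$ and the other two form an \EM\
pair.
\end{thm}

Our purpose is to give a short proof of this theorem. The further
results of \cite{VS}, such as those on links with more components, are
not treated here.

We keep the framework of \cite{VS}. When $L$ is hyperbolic, the
exterior $X$ of $P$ in $X_L$ is a genus two handlebody. If one of the
circles $r_i\subset\partial X$ is not primitive, then theorems of
Koda--Ozawa and Gordon--Luecke give $(L,P)\in\cL$. The difficulty is to
exclude the case in which all three are primitive. In
\cite[\S5]{VS} this is done by classifying triples of disjoint
primitive circles, computing the relators of a presentation of
$\pi_1(\mS^3)$, and comparing their subwords by means of a theorem of
Kaneto \cite{Kaneto}.

Our argument needs neither the classification nor the comparison of
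relators. We use the same genus two Heegaard splitting as \cite{VS}, in
which $K_1$ is a core of one handlebody. The wave theorem \cite{HOT}
yields a meridian of $K_1$ made of two arcs. One misses $r_1$, and the
other lies in a single complementary region of a planar graph with four
vertices. We show that $r_1$ crosses each region at most once. Hence
$p_1\leq1$, a contradiction.

The idea of obtaining the meridian of a tunnel number one knot from a
wave is due to Berge \cite{Berge}. The closest earlier argument is that
of Kang \cite{Kang}, who intersects Berge's wave with a Seifert curve to
show that certain Seifert surgeries on hyperbolic knots are integral.
Our diagram is of the first kind treated in \cite[\S3]{Kang}, where the
wave is located case by case in R--R diagrams. Our two cases in step
(V) of Section~\ref{sprim} correspond to the positive and nonpositive
diagrams of those papers. Kang's theorem does not apply here, since
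$K_1$ need not be hyperbolic. We use the absence of annuli in $X_L$
instead, and we treat all regions at once, so that the wave never has
to be located. No result of \cite{Berge}, \cite{Kang} or \cite{VS} is
assumed.

Section~\ref{spre} collects the published results we use and constructs
the members of $\cL$. Section~\ref{slinks} reduces Theorem~\ref{main}
to Proposition~\ref{key}, which is proved in Section~\ref{sprim}.

\section{Preliminaries}\label{spre}

We write $M[r]$ for the result of attaching a 2-handle to $M$ along a
circle $r\subset\partial M$, and $\gamma\cdot\delta$ for an algebraic
intersection number. The symbol $\mD^2(p,q)$ denotes a Seifert space
over the disk with two singular fibers, of indices $p,q\geq2$. It is
irreducible and has incompressible boundary. Unless $p=q=2$, its
fibration is unique and its essential annuli are vertical.

\subsection{Circles on a genus two handlebody}\label{circles}

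Let $H$ be a genus two handlebody. A {\it complete system} is a pair
$(a,b)$ of disjoint circles in $\partial H$ bounding disks that cut $H$
into a ball. Any other circle reads a cyclic word in $a,b$ through its
crossings with them. A circle is {\it primitive} if it meets the
boundary of some disk of $H$ exactly once. Let $r\subset\partial H$ be
a nonseparating circle.
\begin{enumerate}
\item[(F1)] If $r$ is primitive and reads a cyclically reduced word,
then neither letter occurs in that word with both signs \cite{CMZ}.
\item[(F2)] If $\partial H\setminus r$ compresses in $H$, then $r$
misses a nonseparating disk. (A separating disk cuts off a solid torus
that misses $r$; take its meridian disk.)
\item[(F3)] If $\partial H\setminus r$ is incompressible in $H$, then
$H[r]$ has incompressible boundary \cite{Jaco}.
\end{enumerate}

Suppose that an essential separating disk $E\subset H$ meets $r$
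minimally in two points. It cuts $H$ into solid tori $U_2,U_3$ and
$\partial H$ into once punctured tori $F_2,F_3$. Let $r_i\subset F_i$
be the nonseparating circle that misses the arc $r\cap F_i$, and let it
wind $p_i\geq0$ times around $U_i$. Then $H[r]$ is obtained by gluing
$U_2$ to $U_3$ along annular neighborhoods of $r_2$ and $r_3$. If some
$p_i\leq1$, its boundary compresses. If $p_2,p_3\geq2$, we say, as in
\cite{VS}, that $E$ {\it splits} $r$. In this case
$H[r]=\mD^2(p_2,p_3)$, with regular fibers $r_2,r_3$, and so
$\partial H\setminus r$ is incompressible by (F2).

A split circle has the following equivalent description. For a pants
$P$,
\begin{equation}\label{model}
H=(P\times[-1,1])\cup V_2\cup V_3,\qquad r=\partial_1P\times\{0\},
\qquad E=e\times[-1,1].
\end{equation}
Here $V_i$ is a solid torus attached along $\partial_iP\times[-1,1]$,
which winds $p_i$ times around it, and $e\subset P$ is an arc with ends
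on $\partial_1P$ that separates $\partial_2P$ from $\partial_3P$. To
obtain \eqref{model}, shrink $U_i$ to a concentric solid torus $V_i$
that meets $\partial H$ only in a neighborhood of $r_i$.

\subsection{Waves}

Cutting $\partial H$ along a complete system $(a,b)$ gives a four-holed
sphere. We regard its boundary circles $a^\pm,b^\pm$ as vertices. A
family $\Gamma$ of disjoint circles in $\partial H$ is cut into arcs,
which are the edges of the {\it graph of $\Gamma$}. This graph has no
loops exactly when the circles read cyclically reduced words. A
{\it wave at $a$} is an essential arc in the four-holed sphere that
misses $\Gamma$ and has both ends on $a^+$ or both ends on $a^-$. The
next lemma is the usual wave move.

\begin{lem}\label{move}
Suppose that $\Gamma$ meets $b$ and forms no bigon with $a\cup b$, and
that some edge at $a^+$ or $a^-$ does not join $a^+$ to $a^-$. Then any
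wave $\omega$ at $a$ separates $b^+$ from $b^-$. Its ends divide $a$
into arcs $\alpha,\beta$ such that $\omega\cup\alpha$ is parallel to
$b$, the pair $(\omega\cup\beta,b)$ is a complete system, and
$|\beta\cap\Gamma|<|a\cap\Gamma|$.
\end{lem}

\begin{proof}
Say $\partial\omega\subset a^+$. Together with an arc
$\alpha\subset a^+$, the wave encloses exactly one other vertex $z$. A
loop at $z$ would give a bigon, so all edges at $z$ end on $\alpha$.
The vertices $a^+$ and $a^-$ have equal valence. So if $z=a^-$, then all
edges at $a^\pm$ join $a^+$ to $a^-$, contrary to hypothesis. Thus $z$
is $b^+$ or $b^-$, and $\alpha$ meets $\Gamma$. Finally,
$\omega\cup\beta$ is a band sum of $a$ and $b$.
\end{proof}

\begin{thm}[Homma--Ochiai--Takahashi \cite{HOT}]\label{hot}
Let $(a,b)$ and $(u,v)$ be complete systems for the two sides of a
genus two Heegaard splitting of $\mS^3$. Suppose that $a\cup b$ and
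$u\cup v$ form no bigon and meet in more than two points. Then the
graph of $u\cup v$ has a wave at $a$ or $b$, or the graph of $a\cup b$
has a wave at $u$ or $v$.
\end{thm}

\subsection{\EM\ knots and the family $\cL$}

\begin{thm}[Koda--Ozawa {\cite[\S3]{KO}}]\label{ko}
If an incompressible twice punctured torus with large boundary slope
cuts the exterior of a knot $K\subset\mS^3$ into two genus two
handlebodies, then $K$ is hyperbolic.
\end{thm}

\begin{thm}[\EM, Gordon--Luecke]\label{gl}
Let $K\subset\mS^3$ be a hyperbolic knot and $r$ a large slope such
that $X_K(r)$ contains an incompressible torus.
\begin{enumerate}
\item $K$ is an \EM\ knot and $r$ is its half-integral toroidal slope.
\item The torus is unique up to isotopy. It cuts $X_K(r)$ into two
pieces of the form $\mD^2(p,q)$ with $(p,q)\neq(2,2)$, whose regular
fibers meet once.
\item $X_K$ contains a torus $T$ as in {\rm(L2)}. Each of the two
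handlebodies $H$ contains an essential disk $f$, and
$\partial H\setminus\partial f$ contains circles $\alpha,\gamma$ with
$|\alpha\cap\gamma|=|\gamma\cap r|=1$ and $\alpha\cap r=\emptyset$.
Here $r$ denotes the core of the annulus $H\cap N(K)$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.1]{GL04}. For (2) see
\cite[Proposition 5.4]{EM02} or \cite[\S\S2--3]{GL06}. Part (3) comes
from \cite[Theorems 3.1 and 4.1, Lemma 4.2]{GL04}, in the form recorded
in \cite[\S2.2.1]{VS}; the disk $f$ is a face of Gordon and Luecke's
intersection graph. We use (3) only for the following construction,
whose proof is that of \cite[Lemma 2.3]{VS}. A description of the same
handlebodies in terms of tangles is given in \cite[\S4]{KOW}.

\begin{lem}\label{exist}
Let $K$ be a hyperbolic \EM\ knot and let $\mD^2(p_2,p_3)$ be either
piece of its half-integral toroidal surgery. Then there is a pair
$(L,P)\in\cL$ with $K_1=K$ and $P$ of type $X_0(2,p_2,p_3)$.
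\end{lem}

\begin{proof}
In Theorem~\ref{gl}(3), take the handlebody $H$ with
$H[r]=\mD^2(p_2,p_3)$. The circle $\partial N(\alpha\cup\gamma)$ bounds
a once punctured torus in $\partial H$ that contains $\partial f$, so it
bounds a separating disk $E\subset H$. This disk meets $r$ twice, and
minimally so because $T$ is incompressible. By \S\ref{circles}, $E$
splits $r$, with winding numbers $p_2,p_3$. In \eqref{model}, let
$K_2,K_3$ be the cores of $V_2,V_3$.
\end{proof}

\section{Hyperbolic links with a spanning pants}\label{slinks}

From now on $P\subset X_L$ is a spanning pants with large slopes. Put
$V_i=N(K_i)$, $N(P)=P\times[-1,1]$ and $P_\pm=P\times\{\pm1\}$, and let
$X$ be the closure of $X_L\setminus N(P)$. The torus $\partial V_i$ is
the union of the annuli $A_i=V_i\cap X$ and $A_i'=V_i\cap N(P)$. We
write $r_i$ also for the core of $A_i$. The circles $r_1,r_2,r_3$ cut
the genus two surface $\partial X$ into two pants, which we identify
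with $P_\pm$. Set
\[
W=N(P)\cup V_2\cup V_3,\qquad T=W\cap X .
\]
Then $X_{K_1}=W\cup_TX$, and $T$ is $\partial X$ with the interior of
$A_1$ removed. By \eqref{model}, $W$ is a handlebody in which the core
$r$ of $A_1'$ is split. So $T$ is incompressible in $W$, and
\begin{equation}\label{pieces}
X_{K_1}(r_1)=W[r]\cup_{\widehat T}X[r_1],\qquad W[r]=\mD^2(p_2,p_3),
\end{equation}
where $r_2,r_3$ are regular fibers of $W[r]$.

\subsection{The exterior of the pants}

Every essential circle in $P$ is parallel to a boundary circle, and a
large slope is not null-homologous in a knot exterior. Hence $P$ is
incompressible, and therefore essential. The manifold $X\subset\mS^3$
is irreducible because its boundary is connected. It follows that $X_L$
is irreducible and that $\pi_1(X)$ injects into $\pi_1(X_L)$.

A {\it product disk} is a disk in $X$ whose boundary crosses two of the
circles $r_1,r_2,r_3$ once each and misses the third. The following
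conditions are those of \cite[Lemma 3.2]{VS}.

\begin{lem}\label{nec}
If $L$ is hyperbolic, then
\begin{enumerate}
\item $X$ is a handlebody;
\item for each $i$, either $r_i$ is primitive in $X$ or
$\partial X\setminus r_i$ is incompressible in $X$;
\item $X$ contains no product disk.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\partial X$ compresses in $W\cup V_1$. Choose a
compressing disk that meets the incompressible annuli $A_i'$ minimally,
so that the intersection consists of spanning arcs. There is at least
one arc, since $P_\pm$ is incompressible in $N(P)$ and $A_i$ is
incompressible in $V_i$. An outermost subdisk lies in $N(P)$ or in some
$V_i$, and its boundary crosses the cores of the annuli $A_i'$ exactly
once. This is impossible in $N(P)$, where the three cores together
separate the boundary. It is impossible in $V_i$ because $p_i\geq2$.

Since $\partial X$ compresses in $\mS^3$, it therefore compresses in
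$X$. Cutting $X$ along a compressing disk leaves one or two pieces,
each a solid torus or the exterior of a nontrivial knot. The boundary
of a nontrivial knot exterior would be incompressible in $X$, hence in
$X_L$. It would not be boundary parallel, as all of $\partial X_L$ lies
on one side of it. So the pieces are solid tori.

(2) If $\partial X\setminus r_i$ compresses, cut $X$ along a
nonseparating disk that misses $r_i$, using (F2). Then $r_i$ winds some
number $n\geq0$ of times around the resulting solid torus. In the
fundamental group of a hyperbolic link exterior, a slope is neither
trivial nor a proper power. So $n=1$ and $r_i$ is primitive.

(3) A product disk that crosses $r_i$ and $r_j$ meets each of $P_\pm$
in an arc from $\partial_iP$ to $\partial_jP$. Any two such arcs are
isotopic in $P$. The trace of an isotopy in $N(P)$ completes the disk
to an annulus joining essential circles of $\partial V_i$ and
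$\partial V_j$. This contradicts hyperbolicity.
\end{proof}

\subsection{The classification}

\begin{lem}\label{suff}
If $(L,P)\in\cL$, then $L$ is hyperbolic.
\end{lem}

\begin{proof}
Label the components as in (L1)--(L3). Then $X$ is a handlebody in
which $T$ is incompressible. By \eqref{pieces} and
Theorem~\ref{gl}(2), $Z=X[r_1]$ is of the form $\mD^2(p,q)$ with
$(p,q)\neq(2,2)$, and $r_2,r_3$ are essential circles of $\partial Z$
that are not fibers of $Z$.

Let $A\subset X$ be an incompressible annulus, each of whose boundary
circles is parallel in $\partial X$ to some $r_i$. We claim that $A$ is
boundary parallel in $X$. If not, a boundary compression of $A$ gives
an essential disk that misses $\partial A$. As $T$ is incompressible,
no circle of $\partial A$ is parallel to $r_1$. So $A$ is an
incompressible annulus in $Z$ that is not vertical, and it cuts $Z$
into a product region and a copy of $Z$. One of these two pieces misses
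the 2-handle. That piece is cut from the handlebody $X$ by $A$, so its
fundamental group is free, and it must be the product region. This
proves the claim.

Let $F\subset X_L$ be an incompressible torus that meets $P$ minimally.
It does not lie in the handlebody $X$, so $F\cap X$ consists of annuli
as above. Each is parallel to an annulus in $\partial X$. By
minimality, the latter is not contained in $P_\pm$, so it is a
neighborhood of some $A_i$. Since $F$ is connected, the index $i$ is
the same for all the annuli. Thus $F$ can be isotoped into a collar of
$\partial V_i$ and is boundary parallel.

By Thurston's theorem \cite{Th}, $X_L$ is hyperbolic or Seifert
fibered. It is not Seifert fibered, because its Dehn filling $X_{K_1}$
is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that $P$ is essential and that the links in $\cL$ are
hyperbolic. Suppose now that $L$ is hyperbolic. By
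Lemma~\ref{nec}(1),(3) and Proposition~\ref{key} below, some $r_i$, say
$r_1$, is not primitive in the handlebody $X$. By Lemma~\ref{nec}(2),
$T$ is incompressible in $X$, and hence in $X_{K_1}=W\cup_TX$. So $K_1$
is hyperbolic by Theorem~\ref{ko}. By (F3) and \eqref{pieces},
$\widehat T$ is incompressible in $X_{K_1}(r_1)$.
Theorem~\ref{gl}(1) now gives (L1), and $T$ and $W$ satisfy (L2) and
(L3). Thus $(L,P)\in\cL$.

A planar surface bounded by a proper subset of $\partial P$ would
contain a compressing disk for $\partial X_L$ or an essential annulus.
So $(L,P)$ is minimal.

For a pair in $\cL$ we have $p_1=2$, and $p_2,p_3$ is an \EM\ pair by
\eqref{pieces}. Conversely, every \EM\ pair occurs, by
Lemmas~\ref{exist} and \ref{suff}.
\end{proof}

\section{Three primitive slopes}\label{sprim}

We keep the notation of Section~\ref{slinks}. The next result is the
part of \cite[Proposition 5.3]{VS} on which the classification rests.

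\begin{prop}\label{key}
If $X$ is a handlebody in which $r_1,r_2,r_3$ are all primitive, then
$X$ contains a product disk.
\end{prop}

\begin{proof}
Suppose that there is no product disk.

\step{I} {\it Claim: $X$ has a complete system $(c,b)$ with
$c\cap r_1=\emptyset$ and $|b\cap r_1|=1$ such that $c$, suitably
oriented, enters $P_+$ only through $r_2$, leaves it only through
$r_3$, and does so at least once.}

Put $\Gamma=r_1\sqcup r_2\sqcup r_3$. Since $r_1$ is primitive, there
are complete systems with $c\cap r_1=\emptyset$ and $|b\cap r_1|=1$.
Choose one that meets $\Gamma$ in the fewest points; it forms no bigon
with $\Gamma$. The circle $c$ meets $\Gamma$, since otherwise it would
be parallel to some $r_i$.

If the graph of $\Gamma$ had a loop, a parallel copy of the loop would
be a wave to which Lemma~\ref{move} applies. A wave at $c$ would
separate $b^+$ from $b^-$, but these are joined by $r_1$. A wave at $b$
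would give a system of the same kind with fewer intersections. So there
are no loops. By (F1), $c$ crosses each of $r_2,r_3$ in one direction
only. As $c$ alternately enters and leaves $P_+$, the claim follows.

\step{II} {\it The Heegaard splitting.}
Cut $X$ along the disk bounded by $c$ to get a solid torus $U$. Its
meridian $b$ meets $r_1$ once, so $U\cup V_1$ is a solid torus with
core $K_1$. Hence $H=X\cup V_1$ is a handlebody, and
$\mS^3=H\cup_\Sigma W$ is a genus two Heegaard splitting. The surface
$\Sigma=T\cup A_1'$ contains $c$, $r_2$, $r_3$ and the core $r$ of
$A_1'$. The circle $r$ misses $c$ and winds $p_1$ times around
$U\cup V_1$. Therefore
\begin{equation}\label{mer}
|m\cdot r|=p_1\geq2\quad\text{for every complete system $(c,m)$ of $H$.}
\end{equation}

\step{III} {\it Claim: $c$ meets every arc in $T$ that joins the two
circles of $\partial T$ and crosses $r_2\cup r_3$ exactly once.}

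An arc of this kind that missed $c$ would close up across $A_1$ to a
circle in $\partial U$ meeting $r_1$ once. Since $r_1$ is a longitude
of $U$, some power of the Dehn twist along $r_1$ turns this circle into
a meridian of $U$. That meridian bounds a product disk.

\step{IV} {\it The graphs of $r$ and $c$.}
Let $E\subset W$ be the disk that splits $r$. It divides $\Sigma$ into
once punctured tori $F_2\supset r_2$ and $F_3\supset r_3$, and $r$
divides $\partial E$ into two arcs $e_\pm\subset P_\pm$. Let
$u\subset F_2$ and $v\subset F_3$ be the meridians of the two solid
tori cut off by $E$. Put all these circles and $c$ in minimal position
with one another, for instance as geodesics. Let $S$ be $\Sigma$ cut
along $u\cup v$. Call an edge in $S$ {\it mixed} if it joins one of
$u^\pm$ to one of $v^\pm$.

With suitable orientations, $r$ reads $u^{p_2}v^{p_3}$. Its graph is
therefore the cycle
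\[
u^+,\ u^-,\ v^+,\ v^-,
\]
in which the edge $u^+u^-$ is repeated $p_2-1\geq1$ times and the edge
$v^+v^-$ is repeated $p_3-1\geq1$ times. By a {\it face} we always mean
a face of this graph, and its {\it corners} are the arcs in which it
meets $\partial S$. The faces between parallel edges have two corners.
There are two other faces, the quadrilaterals $Q_+\supset e_+$ and
$Q_-\supset e_-$. Each has one corner on every vertex, in the cyclic
order displayed above.

Every arc of $u\setminus r$ spans the annulus $F_2\setminus r$. So it
joins the two sides of $r$, crosses $r_2$ once and misses $r_3$. By
(III) it meets $c$, and the same holds for $v$. Thus
\begin{equation}\label{corner}
\text{every corner of every face contains an endpoint of an edge of $c$.}
\end{equation}

By (I), $c$ passes from $F_2$ to $F_3$ only across $e_+$, and returns
only across $e_-$. Each arc of $c\cap F_2$ crosses $r_2$ exactly once.
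Such an arc must meet $u$, because an arc in $F_2$ that misses $u$ has
intersection number $0$ or $\pm p_2$ with $r_2$. Its crossings with $u$
all have the same sign, as always for minimal position in a once
punctured torus. The same is true in $F_3$. So $c$ reads
\[
u^{s_1}v^{t_1}\cdots u^{s_d}v^{t_d},\qquad d\geq1,\quad
\text{all } s_k,t_k\neq0 .
\]
In particular the graph of $c$ has no loops. Its mixed edges directed
from $u^\pm$ to $v^\pm$ lie in $Q_+$, and those directed from $v^\pm$
to $u^\pm$ lie in $Q_-$.

\step{V} {\it Claim: The graph of $c$ contains a cycle through all four
vertices. In each face, the corners together with the edges of $c$ form
a connected set.}

For a face with two corners, connectedness follows from \eqref{corner}
and the absence of loops. For the remaining assertions there are two
cases.

Suppose first that the $s_k$ all have one sign and the $t_k$ all have
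one sign. Then the mixed edges of $c$ in $Q_+$ all join the same two
vertices, and those in $Q_-$ all join the other two. In either
quadrilateral, the two corners not used by mixed edges still carry
edges of $c$, by \eqref{corner}. These can only be edges $u^+u^-$ and
$v^+v^-$. With a mixed edge they connect all four corners, and with one
mixed edge from each quadrilateral they form the required cycle.

Otherwise we may assume, by symmetry, that the $s_k$ take both signs.
The cyclic word then has subwords of the forms $uv^tu^{-1}$ and
$u^{-1}v^{t'}u$. One of them joins $u^+$ to both of $v^\pm$, and the
other joins $u^-$ to both of $v^\pm$. This gives the cycle
$u^+,v^+,u^-,v^-$. Its edges $u^+v^+$ and $u^-v^-$ are diagonals of
quadrilaterals, and they would cross if they lay in the same one. So
each of $Q_\pm$ contains a diagonal. By \eqref{corner}, each of the two
corners off that diagonal carries an edge. This edge is not a loop and
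cannot cross the diagonal, so it ends on a corner that the diagonal
meets. Again all four corners are connected.

\step{VI} {\it Claim: Each component of $S\setminus c$ is a disk
containing at most one edge of $r$.}

The components are disks because the graph of $c$ is connected. If one
contained two edges of $r$, some face would contain an arc that misses
$c$ and joins two different sides of the face. That arc would separate
the corners of the face, contrary to (V).

\step{VII} {\it The wave.}
Choose a complete system $(c,m)$ of $H$ with $|m\cap(u\cup v)|$ as
small as possible. Then $c\cup m$ and $u\cup v$ form no bigon, and they
meet in at least four points by \eqref{corner}. By Theorem~\ref{hot}
there is a wave $\omega$ at one of $u,v,m,c$.

A wave at $u$ or $v$ has both ends on one vertex of $S$, misses $c$,
and separates the other three vertices. This is impossible, since the
cycle in (V) contains a path through those three.

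The circle $m$ meets $u\cup v$, because $H_1(\mS^3)=0$, and $c$ meets
both $u$ and $v$. So the graph of $u\cup v$ has an edge from one of
$c^\pm$ to one of $m^\pm$, and Lemma~\ref{move} applies to waves at $m$
and at $c$. A wave at $m$ would contradict the choice of $m$.

Hence $\omega$ is a wave at $c$, and $\omega\cup\alpha$ is parallel to
$m$ for some arc $\alpha\subset c$. The arc $\alpha$ misses $r$. The
arc $\omega$ runs across a single component of $S\setminus c$, so
$|\omega\cdot r|\leq1$ by (VI). Therefore
\[
|m\cdot r|=|\omega\cdot r|\leq1,
\]
which contradicts \eqref{mer}.
\end{proof}

\end{document}
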